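\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}

\begin{document}

\title{A short proof of the entropic CLT for smoothed convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60E, 60F}
\keywords{Central limit theorem, entropy, smoothing}

\begin{abstract}
We derive the entropic central limit theorems of Bobkov and Marsiglietti for
smoothed sums from Fatou's lemma and Jensen's inequality. In the Bernoulli
case, their regularity conditions on the noise turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_n = X_1 + \dots + X_n$ be a random walk in $\R^d$ whose i.i.d.\ steps
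are centered and have identity covariance matrix. Fix a random vector $X$
(the noise), independent of the walk, with a density $p$ and with
$\E\,|X|^2 < \infty$. The smoothed sums
$$
Z_n = \frac{X + S_n}{\sqrt{n}}
$$
have densities $p_n$, even when the steps are discrete, and they converge in
law to a standard normal vector $Z$, whose density we denote by $\varphi$.
One says that the entropic CLT holds if
\begin{equation}\label{clt}
h(Z_n) = -\int_{\R^d} p_n \log p_n\,dx \ \rightarrow \ h(Z)
\qquad (n \rightarrow \infty).
\end{equation}
Without noise, Barron \cite{Ba} proved \eqref{clt} provided that some $S_n$
has finite entropy. Bobkov and Marsiglietti \cite{B-M1} found that a suitable
noise makes this hypothesis superfluous. Their conditions involve the
characteristic functions
$$
f(t) = \E\,e^{i\langle t,X\rangle}, \qquad
v(t) = \E\,e^{i\langle t,X_1\rangle}, \qquad t \in \R^d.
$$
As in \cite[Section 4]{B-M2}, on which \cite{B-M1} relies, the non-lattice
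property of $X_1$ means that $|v(t)| < 1$ for all $t \neq 0$
(see Remark \ref{sharp}). Here is their main theorem.

\begin{theorem}\label{main}
The entropic CLT \eqref{clt} holds in each of the following cases:
\begin{itemize}
\item[(a)] $X_1$ is non-lattice, and $f$ has compact support;
\item[(b)] $X_1$ is arbitrary, and $f$ vanishes for $|t| > T$, where $T>0$ is
a suitable constant determined by the law of $X_1$.
\end{itemize}
If $\beta_3 = \sup_{|\theta|=1} \E\,|\langle X_1,\theta\rangle|^3$ is finite,
then $T = 1/\beta_3$, and indeed every $T < \pi/\beta_3$, is admissible
in (b).
\end{theorem}

The value given in \cite{B-M1} is $1/\beta_3$; the constant $\pi$ is best
possible. For Bernoulli steps, one can describe all noises for which
\eqref{clt} is true.

\begin{theorem}\label{bern}
Let $X_1$ be uniform on $\{-1,1\}^d$. Then \eqref{clt} is equivalent to
\begin{equation}\label{zeros}
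f(\pi k) = 0, \qquad k \in \Z^d \setminus \{0\}.
\end{equation}
\end{theorem}

In \cite[Theorem 1.2]{B-M1}, this equivalence is obtained when $|f(t)|$ and
$|\nabla f(t)|\,{\rm dist}(t,\pi\Z^d)^{1-d}$ are integrable. Neither
assumption is made here.

The original proofs go through the $L^2$-distance. By truncation and tail
estimates, the relative entropy
$$
D(Z_n\|Z) = \int_{\R^d} p_n \log\frac{p_n}{\varphi}\,dx
$$
is compared with $\|p_n - \varphi\|_2$ in \cite[Sections 2--3]{B-M1}, and the
latter is controlled by the local limit theorems of \cite{B-M2}. The Bernoulli
case also requires summing Fourier integrals over all cells of the lattice
$\pi\Z^d$, which is where the condition on $\nabla f$ enters. Other ways to
pass from densities to entropies may be found in \cite{T} and
\cite[Section 6]{B-C-G}. The closest to ours is the theorem of Godavarti and
Hero \cite{G-H} that entropy is continuous along pointwise convergent
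densities, under uniform bounds on the densities and on a moment
(see also \cite{G-G-A}).

We use none of these results. Since the normal law maximizes entropy, only a
lower bound on $h(Z_n)$ is in question, and for bounded densities Fatou's lemma
supplies it, with no truncation or tail estimate. This is a standard
semicontinuity device, and our point is that it suffices. For
Theorem \ref{main}, we verify its hypotheses by Fourier inversion, as in
\cite{B-M2}, but one Gaussian majorant replaces the splitting of the integral
into three zones. For Theorem \ref{bern}, we prove no local limit theorem for
$Z_n$ at all. Instead, Jensen's inequality shows that, among all noises
satisfying \eqref{zeros}, the uniform one on $[-1,1]^d$ gives the smallest
$h(Z_n)$. For this noise, \eqref{clt} amounts to the known asymptotics of the
binomial entropy (cf.\ \cite[Proposition 3.1]{G-K}), which again follows from
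Fatou's lemma.

Section \ref{s2} contains the entropy bounds common to both theorems. The
proofs are then given in Sections \ref{s3} and \ref{s4}, which may be read
independently.

\section{General bounds on entropy}\label{s2}

Since $-\log\varphi(x) = h(Z) + \frac12\,(|x|^2 - d)$ and
$\E\,|Z_n|^2 = d + \frac1n\,\E\,|X|^2$, we have
\begin{equation}\label{gibbs}
0 \, \leq \, D(Z_n\|Z) \, = \, h(Z) - h(Z_n) + \frac{1}{2n}\,\E\,|X|^2.
\end{equation}
Hence \eqref{clt} is equivalent to $D(Z_n\|Z) \rightarrow 0$, and also to
$\liminf_n h(Z_n) \geq h(Z)$.

\begin{lemma}\label{fatou}
If random vectors $Y_n$ in $\R^d$ have densities $q_n$ which are bounded by
a common constant $M$ and converge pointwise to $\varphi$, then
$\liminf_n h(Y_n) \geq h(Z)$.
\end{lemma}

\begin{proof}
The function $s\log(M/s)$ is continuous and non-negative on $[0,M]$. By
Fatou's lemma,
\[
\liminf_{n \rightarrow \infty}\, h(Y_n) + \log M
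\, = \, \liminf_{n \rightarrow \infty} \int q_n \log\frac{M}{q_n}\,dx
\, \geq \, \int \varphi \log\frac{M}{\varphi}\,dx
\, = \, h(Z) + \log M. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

As $v(t) = 1 - \frac12\,|t|^2 + o(|t|^2)$ near the origin, the function
$$
u(t) = \frac{1 - |v(t)|}{|t|^2} \quad (t \neq 0), \qquad u(0) = \frac12,
$$
is continuous on $\R^d$. In case (a), it is positive everywhere. In case (b),
let $T>0$ be any number such that $u$ is positive on the ball $|t| \leq T$.
In both cases, $u \geq c > 0$ on the compact support of $f$, so that
$|v(t)| \leq 1 - c\,|t|^2 \leq e^{-c|t|^2}$ there. Therefore, the
characteristic function $f_n(t) = f(t/\sqrt n)\,v(t/\sqrt n)^n$ of $Z_n$
satisfies
$$
|f_n(t)| \leq e^{-c|t|^2} \qquad \mbox{for all } t \in \R^d, \ n \geq 1.
$$
By the expansion of $v$, we also have $f_n(t) \rightarrow e^{-|t|^2/2}$ for
each $t$. Thus the densities
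$$
p_n(x) = \frac{1}{(2\pi)^d} \int_{\R^d} e^{-i\langle t,x\rangle} f_n(t)\,dt
$$
are bounded by $(4\pi c)^{-d/2}$ and tend to $\varphi(x)$, by dominated
convergence. Lemma \ref{fatou} and \eqref{gibbs} give \eqref{clt}.

To justify the stated values of $T$, we check that $|v(t)| = 1$ with
$t \neq 0$ forces $|t| \geq \pi/\beta_3$. This is a form of von Mises'
inequality \cite{M} for the span of a lattice law. Put
$\xi = \langle X_1,t\rangle/|t|$ and $\eta = \langle X_2,t\rangle/|t|$; these
variables are independent, with mean zero and variance one. Since
$\E\,e^{i|t|(\xi - \eta)} = |v(t)|^2 = 1$, the difference $\xi - \eta$ is
a.s.\ an integer multiple of $2\pi/|t|$. Hence
$$
\frac{2\pi}{|t|}\,(\xi - \eta)^2 \, \leq \, |\xi - \eta|^3
\, \leq \, (\xi - \eta)^2\,(|\xi| + |\eta|).
$$
Taking expectations and using $\E\,|\xi| \leq 1 \leq \beta_3$, we get
$4\pi/|t| \leq 2\,\E\,|\xi|^3 + 2\,\E\,|\xi| \leq 4\beta_3$.
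\qed

\section{Proof of Theorem \ref{bern}}\label{s4}

Let $U$ be uniform on the cube $Q = [-1,1)^d$ and independent of all other
variables. Condition \eqref{zeros} says that $X$, like $U$, is uniformly
distributed modulo $2\Z^d$. This reading of it is classical in quantization
theory \cite{S-S}, and it leads to the following comparison.

\begin{lemma}\label{jensen}
Let $Y$ be independent of $X$ and take finitely many values, all in one
translate $L$ of $2\Z^d$. Under \eqref{zeros},
$$
h(X + Y) \, \geq \, h(U + Y).
$$
\end{lemma}

\begin{proof}
The periodic function $P(x) = 2^d \sum_{y \in 2\Z^d} p(x-y)$ is integrable
over $Q$, with Fourier coefficients
$$
2^{-d} \int_Q P(x)\,e^{i\pi\langle k,x\rangle}\,dx = f(\pi k),
\qquad k \in \Z^d.
$$
So $P = 1$ a.e. Consequently, for almost all $x$, the weights
$w_y(x) = 2^d\,p(x-y)$, $y \in L$, add up to one.

The density of $U+Y$ equals $a_y = 2^{-d}\,\P\{Y = y\}$ on the cube $y + Q$,
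while the density of $X+Y$ is the average $\sum_{y \in L} w_y(x)\,a_y$.
Applying Jensen's inequality to the concave function $\psi(s) = -s\log s$,
we obtain
\[
h(X+Y) = \int \psi\Big(\sum_{y} w_y(x)\,a_y\Big)\,dx
\geq \sum_{y} \psi(a_y) \int w_y(x)\,dx
= 2^d \sum_{y} \psi(a_y) = h(U+Y). \qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem} \ref{bern}]
{\it Sufficiency.} Lemma \ref{jensen} with $Y = S_n$ gives, after rescaling,
$$
h(Z_n) \geq h(Y_n), \qquad Y_n = \frac{U + S_n}{\sqrt n}.
$$
The coordinates of $Y_n$ are independent, and each has for its density the
binomial histogram
$$
b_n(x) = \frac{\sqrt n}{2}\,\binom{n}{j}\,2^{-n} \qquad \mbox{for } \
-1 \leq x\sqrt n - (2j - n) < 1, \quad j = 0,\dots,n,
$$
with $b_n = 0$ elsewhere. The de Moivre--Laplace theorem (a consequence of
Stirling's formula, \cite[Chapter VII]{F}) states that
$b_n(x) \rightarrow (2\pi)^{-1/2}\,e^{-x^2/2}$ for every $x$. Since the central
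binomial coefficient is the largest, $b_n(x) \leq b_n(0)$, so the $b_n$ are also
uniformly bounded. Thus Lemma \ref{fatou} applies to $Y_n$, and
$\liminf_n h(Z_n) \geq h(Z)$, as required.

{\it Necessity.} Pinsker's inequality (cf.\ \cite{C-T}) asserts that
$\|p_n - \varphi\|_1^2 \leq 2D(Z_n\|Z)$. At the point $t\sqrt n$, the
characteristic functions of $Z_n$ and $Z$ equal $f(t)\,v(t)^n$ and
$e^{-n|t|^2/2}$, and they differ by at most $\|p_n - \varphi\|_1$. Hence, for
any law of the steps,
\begin{equation}\label{nec}
|f(t)| \, \leq \, e^{-n|t|^2/2} + \sqrt{2D(Z_n\|Z)}
\qquad \mbox{whenever } |v(t)| = 1.
\end{equation}
If \eqref{clt} holds and $t \neq 0$, the right-hand side tends to zero. For
Bernoulli steps, $v(t) = \cos t_1 \cdots \cos t_d$ has modulus one on
$\pi\Z^d$, and \eqref{zeros} follows.
\end{proof}

\begin{remark}\label{sharp}
Given $T > \pi$, take a smooth even function $w$ on the line which is positive
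on $(-T/2,T/2)$ and zero elsewhere. Then $f_0 = (w*w)/(w*w)(0)$ is the
characteristic function of a Schwartz density, it is supported on $[-T,T]$,
and $f_0(\pi) > 0$. With this noise, \eqref{clt} fails for Bernoulli steps,
for which $\beta_3 = 1$. So the constant $\pi$ in Theorem \ref{main} cannot be
increased.

Similarly, by \eqref{nec} at $t = (\pi,0)$, \eqref{clt} fails in the plane when
$f(t) = f_0(t_1)f_0(t_2)$ and $X_1$ has independent Bernoulli and normal
coordinates. Thus, for $d \geq 2$, the non-lattice hypothesis in (a) cannot be
read as saying only that $X_1$ is not concentrated on a translate of a discrete
lattice.
\end{remark}

\end{document}
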